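# Levinson's theorem for graphs by counting the eigenvalues of one matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Childs and Gosset proved that, for a finite weighted graph with semi-infinite paths attached, the winding number of the determinant of the S-matrix counts the bound states. We give a one-page proof of the full theorem, allowing complex weights, degenerate and confined bound states, and half-bound states. The determinant has one Möbius factor for each eigenvalue of an explicit constant matrix. The usual argument that a Hermitian matrix has real eigenvalues and no Jordan blocks then identifies the winding of each factor. The same matrix gives a short proof that the scattering and bound states are complete.

## 1. Known results and what is new

Discrete half-line versions of Levinson's theorem are due to Case and Kac [1] and to Hinton, Klaus and Shaw [2]. Childs and Strouse [3] treated a finite graph with one path attached, under a minor nondegeneracy assumption. Childs and Gosset [4] proved the theorem for any number of paths with no such assumption. Their result is Theorem 1 below.

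Related theorems have since been proved for matrix Schrödinger operators on the discrete line, using Jost solutions and band-edge analysis [5, 6]. There is also an approach through wave operators and index theory [7, 8]. To my knowledge, the proof in [4] is the simplest existing proof of Theorem 1.

The difficulty in [4] is its Lemma 3, which matches the multiplicities of the zeros of a determinant with dimensions of spaces of bound states. Its proof uses Kato's theorem on holomorphic eigenvectors and a Hellmann–Feynman computation of eigenvalue derivatives. It then treats separately the zeros inside the unit circle, at $\pm1$, and elsewhere on the circle. Finally, the argument principle is applied, keeping track of cancelling zeros and poles and of the order at the origin.

**What is new here is the proof.** Once confined states are removed, the nonzero eigenvalues $\mu$ of a constant matrix $T$ are the reciprocals of those zeros. We observe that every eigenvector with $|\mu|\ge1$, including the thresholds $\mu=\pm1$, is positive for a Hermitian form in which $T$ is self-adjoint. This single inequality, (7) below, replaces the perturbation theory and covers all three cases at once. The proof takes no derivatives and needs no threshold expansion or count of poles. It uses only Schur complements, the Jordan form, and the winding number of $z-c$.

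The individual tools are known:

- Linearizing the outgoing-wave problem, with the resulting orthogonality relations and product formulas, is familiar from the theory of Siegert pseudostates [9]. For tight-binding models the linearization appears in [10, 11].
- The argument that eigenvalues of positive type are real and semisimple is classical in indefinite linear algebra [12].
- The separation of confined states and an equivalent of the first equality in (5) appear in [4].

Everything we need from these sources is proved below.

## 2. Setting and statement

We use the conventions of [4]. A finite graph has $n\ge1$ attachment vertices, $m\ge0$ internal vertices, and an arbitrary Hermitian weight matrix

$$
\begin{pmatrix}A&B^*\\ B&D\end{pmatrix}\quad\text{on }\mathbb C^n\oplus\mathbb C^m .
$$

A semi-infinite path with unit weights starts at each attachment vertex. Let $H$ be the weighted adjacency operator of the resulting infinite graph.

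A function $\psi$ on this graph consists of its internal values $\beta\in\mathbb C^m$ and its values $\psi_1,\psi_2,\ldots\in\mathbb C^n$ along the paths, where $\psi_1$ gives the values at the attachment vertices. The equation $H\psi=E\psi$ reads

$$
A\psi_1+B^*\beta+\psi_2=E\psi_1,\qquad B\psi_1+D\beta=E\beta, \tag{1}
$$

$$
\psi_{x-1}+\psi_{x+1}=E\psi_x\qquad(x\ge2). \tag{2}
$$

**Bound states.** A bound state is a nonzero square-summable solution; its energy $E$ is real. It is *confined* if all $\psi_x$ vanish. Let $\mathcal C\subseteq\mathbb C^m$ be the span of the confined states, and define:

- $n_c=\dim\mathcal C$;
- $n_b$, the number of linearly independent bound states orthogonal to $\mathcal C$;
- $n_h$, the number of linearly independent bounded solutions with $E=\pm2$ that are orthogonal to $\mathcal C$. These are the *half-bound states*.

These agree with the counts in [4], because a solution is automatically orthogonal to every confined state of a different energy.

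**The S-matrix.** Let $\Gamma$ be the unit circle, oriented counterclockwise. Call $z\in\Gamma$ *generic* if $z\ne\pm1$ and $E=z+z^{-1}$ is not an eigenvalue of $D$. This excludes finitely many points.

For generic $z$, the solutions of (2) are $\psi_x=z^{-x}a+z^xb$ with $a,b\in\mathbb C^n$. They satisfy $E\psi_1-\psi_2=a+b$. Eliminating $\beta$ from (1) therefore gives

$$
M(z^{-1}a+zb)=a+b,\qquad\text{where } M=A+B^*(E-D)^{-1}B .
$$

Thus $b=S(z)a$, where

$$
S(z)=-(1-zM)^{-1}(1-z^{-1}M). \tag{3}
$$

Since $M$ is Hermitian and $z$ is not real, the inverse exists and $S(z)$ is unitary. Being rational and bounded on $\Gamma$, $S$ extends continuously to all of $\Gamma$.

**Theorem 1** (Childs and Gosset). *The winding number of $\det S$ around $\Gamma$ is*

$$
w(\det S)=2\left(m-n_b-n_c-\tfrac12n_h\right).
$$

## 3. Proof of Theorem 1

**Reduction to $n_c=0$.** By (1), $B^*\mathcal C=0$ and $D\mathcal C\subseteq\mathcal C$. In an orthonormal basis adapted to $\mathbb C^m=\mathcal C^\perp\oplus\mathcal C$, we therefore have $B=\binom{B'}{0}$ and $D=D'\oplus D''$. So $H=H'\oplus D''$, where $H'$ is the graph operator built from $A,B',D'$. The new graph has $m-n_c$ internal vertices and no confined states. It has the same $n_b$, $n_h$ and $M$, hence the same $S$. We may thus assume $n_c=0$.

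Define

$$
T=\begin{pmatrix}A&B^*&0\\ B&D&-1\\ 0&1&0\end{pmatrix}
\quad\text{on }\mathbb C^n\oplus\mathbb C^m\oplus\mathbb C^m .
$$

Let $\mu_1,\dots,\mu_{n+2m}$ be its eigenvalues, listed with algebraic multiplicity.

**Step 1: the eigenvalues of $T$ factor $\det S$.** Let $z$ be generic. The Schur complement of the last diagonal block of $1-zT$ is

$$
L(z)=\begin{pmatrix}1-zA&-zB^*\\ -zB&z(E-D)\end{pmatrix}. \tag{4}
$$

The Schur complement of the last diagonal block of $L(z)$ is $1-zM$. Hence

$$
\det(1-zT)=z^m\det(E-D)\det(1-zM).
$$

Replacing $z$ by $z^{-1}$ leaves $E$ and $M$ unchanged. Doing so and multiplying by $z^{n+2m}$ gives

$$
\det(z-T)=z^{n+m}\det(E-D)\det(1-z^{-1}M).
$$

Dividing and using (3), we obtain

$$
\det S(z)=(-z)^{-n}\,\frac{\det(z-T)}{\det(1-zT)}
=(-z)^{-n}\prod_{j=1}^{n+2m}\frac{z-\mu_j}{1-\mu_jz}. \tag{5}
$$

**Step 2: bound and half-bound states are eigenvectors of $T$.** For $\mu\neq0$, the equation $Tv=\mu v$ says that

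$$
v=(\alpha,\beta,\mu^{-1}\beta),\qquad A\alpha+B^*\beta=\mu\alpha,\qquad B\alpha+D\beta=(\mu+\mu^{-1})\beta. \tag{6}
$$

The last two equations are exactly (1) for $\psi_x=\mu^{1-x}\alpha$ and $E=\mu+\mu^{-1}$. In particular, $v\ne0$ implies $\alpha\neq0$, since there are no confined states.

For real $|E|\le2$, the recurrence (2) has no nonzero square-summable solution. For real $|E|\ge2$, write $E=\mu+\mu^{-1}$ with the unique real $\mu$ satisfying $|\mu|\ge1$. The bounded solutions of (2) are then $\psi_x=\mu^{1-x}\alpha$, and they are square-summable when $|\mu|>1$. Therefore

$$
n_b=\sum_{\mu\in\mathbb R,\ |\mu|>1}\dim\ker(T-\mu),\qquad
n_h=\sum_{\mu=\pm1}\dim\ker(T-\mu).
$$

**Step 3: eigenvalues with $|\mu|\ge1$ are real and have no nontrivial Jordan blocks.** Let $J=\operatorname{diag}(1,1,-1)$, in the same block form as $T$, and put $[u,v]=u^*Jv$. The matrix $JT$ is Hermitian, so $[u,Tv]=[Tu,v]$. By (6), every eigenvector $v$ with $|\mu|\ge1$ satisfies

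$$
[v,v]=\|\alpha\|^2+\bigl(1-|\mu|^{-2}\bigr)\|\beta\|^2>0. \tag{7}
$$

Since $\mu[v,v]=v^*JTv$ is real, $\mu$ is real. A Jordan block of size at least two would give an eigenvector of the form $v=(T-\mu)u$. Then

$$
[v,v]=[v,(T-\mu)u]=[(T-\mu)v,u]=0,
$$

contradicting (7).

**Step 4: count.** By Steps 2 and 3, exactly $n_b$ of the $\mu_j$ lie outside $\Gamma$. Exactly $n_h$ lie on $\Gamma$, and these equal $\pm1$. The function $z-c$ has winding number $1$ if $|c|<1$ and $0$ if $|c|>1$. So the factors in (5) contribute as follows.

| Position of $\mu$ | Number of factors | Winding number of $\dfrac{z-\mu}{1-\mu z}$ |
|---|---|---|
| inside $\Gamma$ | $n+2m-n_b-n_h$ | $+1$ |
| $\mu=\pm1$ | $n_h$ | $0$ (the factor is the constant $-\mu$) |
| outside $\Gamma$ | $n_b$ | $-1$ |

With the middle factors read as constants, (5) holds on all of $\Gamma$ by continuity. Winding numbers add under multiplication, so

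$$
w(\det S)=-n+(n+2m-n_b-n_h)-n_b=2m-2n_b-n_h. \qquad\blacksquare
$$

## 4. Two remarks

**The technical lemma of [4] is a consequence.** The polynomial studied there is $W(z)=(-1)^{n+m}\det L(z)$. For an arbitrary graph, the reduction and Step 1 give

$$
W(z)=(-1)^{n+m}\prod_{c=1}^{n_c}(1-\lambda_cz+z^2)\prod_j(1-\mu_jz).
$$

Here the $\lambda_c$ are the confined energies, and the $\mu_j$ belong to the reduced graph. The three root counts in [4, Lemma 3] can be read off from this formula and Step 4.

**An example.** Take $n=m=1$, $A=D=0$ and $B=t>0$. The eigenvalues of $T$ are $0$ and $\pm\sqrt{t^2-1}$, while (3) gives

$$
S(z)=-\frac{z^2+1-t^2}{1+(1-t^2)z^2}.
$$

For $t^2<2$ there are no bound or half-bound states, and $w=2$. For $t^2=2$ there are two half-bound states, $S=1$, and $w=0$. For $t^2>2$ there are two bound states, and $w=-2$.

## 5. Completeness from the same matrix

This section is not needed for Theorem 1. It shows that Step 3 also yields the other theorem of [4], which is proved there by a three-part residue calculation. That paper credits the case $n=1$ to Goldstone.

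For generic $z=e^{ik}$, let $\mathrm{sc}_j(k)$ be the solution from Section 2 in which $a$ is the $j$th standard basis vector. Let $\Pi$ be the orthogonal projection onto the span of all bound states, confined or not.

**Theorem 2** ([4, Theorem 1]). *For all vertices $p,q$ of the infinite graph,*

$$
\int_{-\pi}^0\sum_{j=1}^n\langle p|\mathrm{sc}_j(k)\rangle\langle \mathrm{sc}_j(k)|q\rangle\,\frac{dk}{2\pi}+\langle p|\Pi|q\rangle=\delta_{pq}.
$$

*Proof.* Moving all attachment vertices $r$ steps outward leaves $H$ unchanged and multiplies each scattering state by the phase $z^r$. So we may assume that $p$ and $q$ lie in the finite graph, and prove the statement as a matrix identity on $\mathbb C^{n+m}$. The scattering states are orthogonal to $\mathcal C$, and $\Pi$ is the identity on $\mathcal C$. By the reduction in Section 3, we may also assume $n_c=0$.

*The integrand.* By Step 3, $F(z)=(1-z^2)(1-zT)^{-1}$ is defined on $\Gamma\setminus\{\pm1\}$. By (4), its upper left block of size $n+m$ is $R(z)=(1-z^2)L(z)^{-1}$. For a scattering solution, (1) gives

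$$
L(z)\binom{\psi_1}{\beta}=\binom{(z^{-1}-z)a}{0},
\qquad\text{so}\qquad
\binom{\psi_1}{\beta}=z^{-1}R(z)\binom a0 .
$$

The integrand is therefore the matrix $RPR^*$, where $P$ projects $\mathbb C^{n+m}$ onto $\mathbb C^n$.

From (4) we have $L-z^2L^*=(1-z^2)P$ on $\Gamma$. Equivalently, $R^{-1}+(R^*)^{-1}=P$. Hence

$$
RPR^*=R+R^*=R(z)+R(z^{-1}).
$$

So the integral in the theorem is the mean of $R$ over the whole circle. This is the upper left block of the mean $F_0$ of $F$.

*The mean.* Let $u$ be a generalized eigenvector of $T$ with eigenvalue $\mu$. By Step 3, $u$ is a true eigenvector if $|\mu|\ge1$. Thus

$$
F(z)u=\begin{cases}
(1-z^2)\sum_{r\ge0}z^rT^ru,&|\mu|<1,\\[2pt]
(1+\mu z)\,u,&\mu=\pm1,\\[2pt]
(z^2-1)\sum_{r\ge1}(\mu z)^{-r}u,&|\mu|>1.
\end{cases}
$$

Both series converge uniformly on $\Gamma$. Taking constant terms gives $F_0u=u$ for $|\mu|\le1$, and $F_0u=\mu^{-2}u$ for $|\mu|>1$.

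Choose orthonormal bound states $\phi_1,\dots,\phi_{n_b}$. Let $v_i=(\alpha_i,\beta_i,\mu_i^{-1}\beta_i)$ be the corresponding eigenvectors of $T$, numbering the eigenvalues accordingly. Summing a geometric series along the paths gives

$$
[v_i,v_l]=\alpha_i^*\alpha_l+\Bigl(1-\frac1{\mu_i\mu_l}\Bigr)\beta_i^*\beta_l
=\Bigl(1-\frac1{\mu_i\mu_l}\Bigr)\langle\phi_i|\phi_l\rangle
=(1-\mu_i^{-2})\,\delta_{il}.
$$

If $(T-\mu)^ru=0$ with $|\mu|\le1$, then $0=[v_i,(T-\mu)^ru]=(\mu_i-\mu)^r[v_i,u]$, so $[v_i,u]=0$. It follows that

$$
F_0=1-\sum_{i=1}^{n_b}v_iv_i^*J,
$$

because the two sides agree on every generalized eigenspace of $T$. The upper left block of $v_iv_i^*J$ is the restriction of $|\phi_i\rangle\langle\phi_i|$ to the finite graph. Hence the $(p,q)$ entry of $F_0$ is $\delta_{pq}-\langle p|\Pi|q\rangle$, as required. $\blacksquare$
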